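\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\rn{{{\rr}^n}}
\def\rM{{{\rr}^m}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\fai{\varphi}
\def\lz{\lambda}
\def\fz{\infty}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\ca{{\mathcal A}}
\def\cd{{\mathcal D}}
\def\cg{{\mathcal G}}
\def\cm{{\mathcal M}}
\def\cq{{\mathcal Q}}
\def\ccr{{\mathcal R}}
\def\cs{{\mathcal S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Isomorphic Rigidity of Musielak-Orlicz Hardy Spaces and Its Applications to Their Classification
\footnotetext{\hspace{-0.35cm}2020 {\it Mathematics Subject Classification}. Primary: 42B30; Secondary: 42B25, 46A16, 46B03, 46E30.
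\endgraf {\it Key words and phrases}. Musielak-Orlicz function, Hardy space, Lusin area function, wavelet, Muckenhoupt weight, isomorphism, complemented subspace.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.3cm}

\begin{center}
\begin{minipage}{12.3cm}
{\small {\bf Abstract}\quad
Let $\fai$ and $\psi$ be growth functions on $\rn$ and $\rM$, and let $H_\fai(\rn)$ and $H_\psi(\rM)$ be the associated Musielak-Orlicz Hardy spaces. This paper shows that the linear structure of $H_\fai(\rn)$ remembers $\fai$. If $H_\fai(\rn)$ is isomorphic to a complemented subspace of $H_\psi(\rM)$, then, for almost every $x$, there is a point $y$ with $\fai(x,t)\sim\psi(y,t)$ as $t\to\fz$, and this matching has a quantitative form on every dyadic cube. As an application, the weighted Orlicz-Hardy spaces are classified: for a doubling weight $w$ and $v\in A_\fz(\rM)$, the spaces $H^\Phi_w(\rn)$ and $H^\Psi_v(\rM)$ are isomorphic if and only if $w\in A_\fz(\rn)$ and $\Phi\sim\Psi$ on $(0,\fz)$. The three-parameter logarithmic scale containing $H^{\log}(\rn)$ is also classified completely. In particular, $H^{\log}(\rn)$ does not depend on $n$ up to isomorphism, and it contains no complemented copy of any $H^\Psi_v(\rM)$.}
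\end{minipage}
\end{center}

\section{Introduction\label{s1}}

\hskip\parindent Since the work of Fefferman and Stein \cite{fs72}, the Hardy spaces $H^p(\rn)$, $p\in(0,1]$, have been described in many equivalent ways, and these descriptions led to an understanding of their linear structure. Maurey \cite{m80} proved that all the spaces $H^1(\rn)$ are isomorphic to the dyadic Hardy space and hence have unconditional bases. Explicit bases were then found by Carleson \cite{c80} and, for $p\le1$, by Wojtaszczyk \cite{w84}, among others; see \cite{me92,mu05} for the later wavelet approach. Thus $p$ is the only isomorphic invariant of $H^p(\rn)$. For Hardy spaces on polydiscs, by contrast, the number of variables is an invariant; see Bourgain \cite{b82} and Kalton, Ler\'anoz and Wojtaszczyk \cite{klw90}. When $p<1$, this subject has grown into a theory of uniqueness of unconditional bases (see \cite{w97,aa22,aaw22}).

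For Orlicz spaces, two opposite behaviours are known. Johnson, Maurey, Schechtman and Tzafriri \cite{jmst79} showed that a reflexive Orlicz space on $[0,1]$ determines its Orlicz function at infinity, and Kalton \cite{k93} proved related results for general nonatomic Banach lattices. However, inequivalent Orlicz functions can generate isomorphic Orlicz \emph{sequence} spaces (see \cite[Chapter 4]{lt77}). The Orlicz-Hardy spaces of Str\"omberg \cite{s79} and Janson \cite{j80} lie between these two situations. They are defined through a function space, but wavelets turn them into sequence spaces. Moreover, they are usually not locally convex.

Ky \cite{k14} included these spaces, together with the $A_\fz$-weighted Hardy spaces (see \cite{st89}), in the scale of Musielak-Orlicz Hardy spaces $H_\fai(\rn)$. Its best known new member is $H^{\log}(\rn)$, which occurs in the product of $H^1(\rn)$ and $\mathrm{BMO}(\rn)$ (see \cite{bgk12}). Hou, Yang and Yang \cite{hyy13} characterized $H_\fai(\rn)$ by the Lusin area function and by molecules, and characterizations by other square functions and by wavelets followed in \cite{lhy12,fy18}. All these results show that $H_\fai(\rn)$ behaves like $H^p(\rn)$. They leave open whether the spaces $H_\fai(\rn)$ are really different from the classical ones and from each other, that is, which features of $\fai$ survive an arbitrary linear isomorphism.

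In this paper we prove a rigidity theorem for all growth functions (Theorem \ref{t4.1}). Its qualitative form says that, if $H_\fai(\rn)$ is isomorphic to a complemented subspace of $H_\psi(\rM)$, then almost every function $\fai(x,\cdot)$ is equivalent at infinity to some $\psi(y,\cdot)$. Its quantitative form leads to the solution of the isomorphism problem for the two standard families of examples. First, if $w$ is a doubling weight and $v\in A_\fz(\rM)$, then
\begin{equation}\label{1.1}
H^\Phi_w(\rn)\cong H^\Psi_v(\rM)\quad\Longleftrightarrow\quad w\in A_\fz(\rn)\ \text{ and }\ \Phi\sim\Psi\ \text{on}\ (0,\fz).
\end{equation}
Second, for $\alpha\in(0,1]$ and $\beta,\gamma\in[0,\fz)$, let
\begin{equation}\label{1.2}
\fai_{\alpha,\beta,\gamma}(x,t):=\frac{t^\alpha}{[\ln(e+|x|)]^\beta+[\ln(e+t)]^\gamma}.
\end{equation}
Then $(\alpha,\gamma,\min\{\beta,\gamma\})$ is a complete isomorphic invariant of the associated Hardy spaces, in all dimensions. The case $\alpha=\beta=\gamma=1$ is $H^{\log}(\rn)$.

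The contents of the remaining sections are the following. Section \ref{s2} collects the facts on growth functions and on $H_\fai(\rn)$ that we take from \cite{k14,hyy13,lhy12}.

In Section \ref{s3}, the Lusin area function characterization is used to replace $H_\fai(\rn)$ by a sequence space $f_\fai$ (see Proposition \ref{p3.1} below). We also prove a square function estimate for arbitrary operators between such spaces.

Section \ref{s4} contains the rigidity theorem and its qualitative form (see Theorem \ref{t4.1} and Corollary \ref{c4.1} below).

In Section \ref{s5}, we show that the Muckenhoupt condition is itself an isomorphic invariant. If a doubling weight $w$ is not in $A_\fz(\rn)$, then no square function built from linear operators, of convolution type or not, characterizes $H^\Phi_w(\rn)$ (see Theorem \ref{t5.1} below).

The two classification theorems are proved in Section \ref{s6} (see Theorems \ref{t6.1} and \ref{t6.2} below).

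Let us compare the method with earlier ones. The approach of \cite{klw90,w97} matches each basis vector with a single large coefficient of its image. This is not available for upper type $1$, and hence for $H^{\log}(\rn)$. We split the image of each wavelet into atoms instead. One generation of dyadic cubes then gives a complemented embedding of modular sequence spaces, which alone cannot determine $\fai$. The missing information comes from the fact that different generations add up in the $\ell^2$ sense, so that the atoms cannot escape to ever new places or heights. The use of square functions and of all generations at once goes back to \cite{jmst79}, and the last step is a form of the disjointness argument of Kadec and Pe{\l}czy\'nski \cite{kp62}. We stress that, for arbitrary growth functions, we obtain only necessary conditions for isomorphism. Complete invariants are obtained only for the two families above.

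We close with some notation. The letter $C$ stands for positive constants whose values may change, $A\ls B$ stands for $A\le CB$, and $A\sim B$ for $A\ls B\ls A$. We write $X\cong Y$ if two quasi-Banach spaces are linearly isomorphic. The characteristic function of $E$ is $\chi_E$, the Hardy-Littlewood maximal operator is $\cm$, and $2^\zz:=\{2^j:\ j\in\zz\}$. Also $a_+:=\max\{a,0\}$ and $\ln^+t:=(\ln t)_+$. Dyadic cubes are half-open, and weights are positive and locally integrable.

\section{Growth functions\label{s2}}

\hskip\parindent This section fixes the class of functions $\fai$ and states the known results on which the paper relies.

\begin{definition}\label{d2.1}
Let $\fai:\rn\times[0,\fz)\to[0,\fz)$ be measurable in $x$, nondecreasing in $t$, and zero exactly when $t=0$. We call $\fai$ \emph{admissible} if it is of uniformly upper type $1$ and of uniformly lower type $p$ for some $p\in(0,1]$, that is,
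$$\fai(x,st)\le C\max\{s,s^p\}\fai(x,t)\quad\text{for all}\ x\in\rn\ \text{and}\ s,t\in(0,\fz).$$
An admissible $\fai$ is a \emph{growth function} if $\fai\in\mathbb A_\fz(\rn)$. This means that, for some $q\in[1,\fz)$, the weights $\fai(\cdot,t)$, $t\in(0,\fz)$, have uniformly bounded Muckenhoupt $A_q$ constants. An \emph{Orlicz function} is an admissible function that does not depend on $x$.
\end{definition}

If $w\in A_\fz(\rn)$ and $\Phi$ is an Orlicz function, then $w(x)\Phi(t)$ is a growth function. Each function \eqref{1.2} is equivalent to a growth function (see \cite[Section 2]{hyy13}), with which we identify it.

For an admissible $\fai$, put $\fai(E,t):=\int_E\fai(x,t)\,dx$,
$$\rho_\fai(f):=\int_\rn\fai(x,|f(x)|)\,dx\quad\text{and}\quad\|f\|_\fai:=\inf\{\lz>0:\ \rho_\fai(f/\lz)\le1\}.$$
The supremum of $\fai(x,\tau)\min\{t/\tau,(t/\tau)^p\}$ over all rational $\tau>0$ is equivalent to $\fai(x,t)$. Our statements are invariant under equivalence. Replacing $\fai$ by this supremum, we therefore always assume that
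\begin{equation}\label{2.1}
\min\{s,s^p\}\fai(x,t)\le\fai(x,st)\le\max\{s,s^p\}\fai(x,t).
\end{equation}
When two functions are involved, we use the same $p$ for both. By \eqref{2.1}, $\fai(x,\cdot)$ is continuous and subadditive,
\begin{equation}\label{2.2}
\min\{\|f\|_\fai,\|f\|_\fai^p\}\le\rho_\fai(f)\le\max\{\|f\|_\fai,\|f\|_\fai^p\},
\end{equation}
and, for all $c,t\in[0,\fz)$,
\begin{equation}\label{2.3}
\sum_{\lz\in2^\zz,\ \lz\le t}\fai(x,c\lz)\sim\fai(x,ct).
\end{equation}

\begin{lemma}\label{l2.1}
Let $\fai$ be a growth function and $\delta\in(0,1)$.

{\rm(i)} There is $c>0$ such that, for all cubes $Q$, measurable $E\subset Q$ and $t>0$, if one of the numbers $|E|/|Q|$ and $\fai(E,t)/\fai(Q,t)$ is at least $\delta$, then the other is at least $c$.

{\rm(ii)} If $r\in(0,1)$ is small enough, then, for all measurable functions $F_j$,
$$\Big\|\Big(\sum_j[\cm(|F_j|^r)]^{2/r}\Big)^{1/2}\Big\|_\fai\ls\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_\fai.$$

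{\rm(iii)} Let $\{R_j\}_j$ be cubes, not necessarily distinct, and let $E_j\subset R_j$ satisfy $|E_j|\ge\delta|R_j|$. Then, for all scalars $c_j$ and with constants depending only on $\fai$ and $\delta$,
$$\Big\|\Big(\sum_j|c_j|^2\chi_{R_j}\Big)^{1/2}\Big\|_\fai\sim\Big\|\Big(\sum_j|c_j|^2\chi_{E_j}\Big)^{1/2}\Big\|_\fai.$$
\end{lemma}

Part (i) is a standard property of Muckenhoupt weights (see \cite{g14}). Part (ii) is the Fefferman-Stein inequality \cite[Theorem 2.10]{lhy12} applied to $\fai(x,t^{1/r})$. Part (iii) follows from (ii), because $\chi_{R_j}\ls\cm(\chi_{E_j})$.

\begin{definition}\label{d2.2}
For $N\in\nn$, let $\cs_N$ be the set of Schwartz functions $\phi$ with $(1+|x|)^{(N+2)(n+1)}|\partial^\beta\phi(x)|\le1$ for all $x$ and $|\beta|\le N+1$. With $\phi_t:=t^{-n}\phi(\cdot/t)$, the \emph{grand maximal function} of $f\in\cs'(\rn)$ is
$$f^*_N(x):=\sup_{\phi\in\cs_N}\ \sup_{|x-y|<t}|f*\phi_t(y)|.$$
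For a large fixed $N$, the \emph{Hardy space} $H_\fai(\rn)$ consists of all $f$ with $\|f\|_{H_\fai}:=\|f_N^*\|_\fai<\fz$. If $\fai(x,t)=w(x)\Phi(t)$, we write $H^\Phi_w(\rn)$, and we omit $w$ when $w=1$.
\end{definition}

For a growth function, this space is complete and does not depend on the large integer $N$ (see \cite{k14,lhy12}). Fix a real radial Schwartz function $\phi$ such that $\widehat\phi$ has compact support in $\rn\setminus\{0\}$ and $\int_0^\fz|\widehat\phi(t\xi)|^2\,dt/t=1$ for $\xi\ne0$. The \emph{Lusin area function} is
$$S(f)(x):=\Big\{\int_0^\fz\int_{|x-y|<t}|\phi_t*f(y)|^2\,\frac{dy\,dt}{t^{n+1}}\Big\}^{1/2}.$$
The next lemma is contained in \cite[Theorem 4.13]{hyy13}.

\begin{lemma}\label{l2.2}
Let $\fai$ be a growth function and $f\in\cs'(\rn)$. Then $f\in H_\fai(\rn)$ if and only if $\|S(f)\|_\fai<\fz$ and, for each Schwartz function $\zeta$, $f*\zeta_t\to0$ in $\cs'(\rn)$ as $t\to\fz$. In this case, $\|f\|_{H_\fai}\sim\|S(f)\|_\fai$.
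\end{lemma}

\section{Musielak-Orlicz sequence spaces\label{s3}}

\hskip\parindent For a sequence $s=\{s_Q\}_Q$ indexed by the dyadic cubes of $\rn$, let
$$\cg(s):=\Big(\sum_Q|s_Q|^2\chi_Q\Big)^{1/2}.$$
The space $f_\fai$ consists of all $s$ with $\|s\|_{f_\fai}:=\|\cg(s)\|_\fai<\fz$. By dominated convergence, the unit vectors $e_Q$ form an unconditional basis of $f_\fai$. The following is a form of the wavelet characterization of $H_\fai(\rn)$ (compare \cite{fy18}). We derive it from Lemma \ref{l2.2} by the method of Frazier and Jawerth \cite{fj90}.

\begin{proposition}\label{p3.1}
If $\fai$ is a growth function, then $H_\fai(\rn)\cong f_\fai$.
\end{proposition}

Let $X$ and $Y$ be sequence spaces whose unit vectors $\{e_i\}_{i\in I}$ and $\{e_j\}_{j\in J}$ are unconditional bases. We write $X\preceq Y$ if there are an injection $\iota:I\to J$ and numbers $c_i>0$ such that $e_i\mapsto c_ie_{\iota(i)}$ extends to an isomorphic embedding. We need a well-known Cantor-Bernstein principle (see, for example, \cite{w97}).

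\begin{lemma}\label{l3.1}
If $X\preceq Y$ and $Y\preceq X$, then $X\cong Y$.
\end{lemma}

\begin{proof}
Let $\iota:I\to J$ and $\kappa:J\to I$ be the two injections. The usual proof of the Cantor-Bernstein theorem gives partitions $I=I_1\cup I_2$ and $J=J_1\cup J_2$ with $\iota(I_1)=J_1$ and $\kappa(J_2)=I_2$. They split $X$ and $Y$ into direct sums with isomorphic summands.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3.1}]
Let $W^e$, $1\le e<2^n$, be the Meyer wavelets (see \cite{me92}). They are Schwartz functions whose Fourier transforms have compact support in $\rn\setminus\{0\}$. For a dyadic cube $Q$ with lower corner $x_Q$ and side length $\ell(Q)$, let $W^e_Q:=W^e((\cdot-x_Q)/\ell(Q))$. The functions $|Q|^{-1/2}W^e_Q$ form an orthonormal basis of $L^2(\rn)$. Moreover, $\phi_t*W^e_Q=0$ unless $t\in[\ell(Q)/C_0,C_0\ell(Q)]$, and
\begin{equation}\label{3.1}
|\phi_t*W_Q^e(y)|\ls(1+|y-x_Q|/\ell(Q))^{-L}
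\end{equation}
for every $L$. Take $r$ as in Lemma \ref{l2.1}(ii) and $L>n/r$. For numbers $b_P\ge0$ indexed by the dyadic cubes of one side length $\ell$,
\begin{equation}\label{3.2}
\sum_Pb_P(1+|x-x_P|/\ell)^{-L}\ls\Big[\cm\Big(\sum_Pb_P^r\chi_P\Big)(x)\Big]^{1/r}.
\end{equation}
This follows by taking $r$-th powers termwise and summing over dyadic annuli.

Let $f\in H_\fai(\rn)$ and $s_Q^e:=|Q|^{-1}\langle f,W^e_Q\rangle$. Define $F_k$ as $S(f)$, but with $t$ restricted to $J_k:=[2^{-k}/C_0,C_02^{-k}]$. Then $\sum_kF_k^2\ls S(f)^2$. For $\ell(Q)=2^{-k}$, the Calder\'on formula for $W^e_Q$ gives
$$|s^e_Q|\le\frac1{|Q|}\int_{J_k}\int_\rn|\phi_t*f(y)|\,|\phi_t*W_Q^e(y)|\,\frac{dy\,dt}t.$$
Split $\rn$ into equal dyadic cubes $P$ whose diameter is comparable to, and smaller than, $2^{-k}/C_0$. By the Cauchy-Schwarz inequality, the mean of $|\phi_t*f(y)|$ over $P\times J_k$ is at most $C\inf_PF_k$. Hence \eqref{3.1} and \eqref{3.2} give $|s_Q^e|\chi_Q\ls[\cm(F_k^r)]^{1/r}$. By Lemmas \ref{l2.1}(ii) and \ref{l2.2},
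\begin{equation}\label{3.3}
\Big\|\Big(\sum_{Q,e}|s^e_Q|^2\chi_Q\Big)^{1/2}\Big\|_\fai\ls\|f\|_{H_\fai}.
\end{equation}

Conversely, let $f=\sum_{Q,e}s_Q^eW^e_Q$ be a finite sum, and put $G_k:=\sum_{e}\sum_{\ell(Q)=2^{-k}}|s^e_Q|\chi_Q$. For $|x-y|<t$, \eqref{3.1} and \eqref{3.2} give
$$|\phi_t*f(y)|\ls\sum_{k:\ t\in J_k}[\cm(G_k^r)(x)]^{1/r}.$$
The same two lemmas now yield the reverse of \eqref{3.3}. By completeness, the coefficient map takes $H_\fai(\rn)$ onto the sequence space $X$ defined by the left side of \eqref{3.3}. It is also injective. Indeed, the wavelet expansion of $\phi_t(y-\cdot)$ converges in $\cs(\rn)$, so $S(f)=0$ when all coefficients of $f$ vanish. Thus $H_\fai(\rn)\cong X$.

Clearly $f_\fai\preceq X$. Sending $(Q,e)$ to the $e$-th child of $Q$ and using Lemma \ref{l2.1}(iii), we get $X\preceq f_\fai$. Lemma \ref{l3.1} finishes the proof.
\end{proof}

We turn to operators. Let $\{\varepsilon_i\}_i$ be independent random signs, and let $\{\xi_i\}_i$ be independent positive random variables with $\mathbb P(\xi_i\le u)=\exp(-u^{-3/2})$. Notice that $\mathbb E\xi_i<\fz$. Such heavy-tailed variables are a familiar tool in Nikishin's factorization theory (see \cite{p86}).

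\begin{lemma}\label{l3.2}
Let $\psi$ be admissible. Let $v_1,\ldots,v_M$ be measurable functions with values in a separable Hilbert space, and let $g_1,\ldots,g_M$ be nonnegative measurable functions. Let $(F,G)$ be one of the pairs
$$\Big(\Big|\sum_i\varepsilon_iv_i\Big|,\ \Big(\sum_i|v_i|^2\Big)^{1/2}\Big),\qquad\Big(\max_i\xi_ig_i,\ \Big(\sum_ig_i^{3/2}\Big)^{2/3}\Big).$$
If $\|F\|_\psi\le K$ with probability at least $23/24$, then $\|G\|_\psi\le C(p)K$.
\end{lemma}

\begin{proof}
At each point $y$, we have $\mathbb P(F(y)\ge G(y)/2)\ge1/12$. In the first case this is the Paley-Zygmund inequality, since $\mathbb EF^2=G^2$ and $\mathbb EF^4\le3G^4$. In the second case $F(y)$ has the distribution of $G(y)\xi_1$. Hence, at each $y$, the inequalities $F(y)\ge G(y)/2$ and $\|F\|_\psi\le K$ hold together with probability at least $1/24$. By Fubini's theorem,
$$\rho_\psi(G/(2K))\le24\,\mathbb E\big[\chi_{\{\|F\|_\psi\le K\}}\rho_\psi(F/K)\big]\le24,$$
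and \eqref{2.2} gives the conclusion.
\end{proof}

This yields an inequality of Marcinkiewicz-Zygmund type.

\begin{proposition}\label{p3.2}
Let $\fai$ and $\psi$ be growth functions, and let $T:f_\fai\to f_\psi$ be bounded and linear. Then, for all $M\in\nn$ and $s_1,\ldots,s_M\in f_\fai$,
$$\Big\|\Big(\sum_i\cg(Ts_i)^2\Big)^{1/2}\Big\|_\psi\le C(p)\|T\|\,\Big\|\Big(\sum_i\cg(s_i)^2\Big)^{1/2}\Big\|_\fai.$$
\end{proposition}

\begin{proof}
Let $\tau:=(\sum_i\cg(s_i)^2)^{1/2}$ and $s:=\sum_i\varepsilon_is_i$, and assume that $\|\tau\|_\fai=1$. We have $\mathbb E\cg(s)\le\tau$, and $\fai(x,u)\le(1+u/t)\fai(x,t)$ for all $u\ge0$ and $t>0$. Hence $\mathbb E\rho_\fai(\cg(s))\le2$, and so $\|s\|_{f_\fai}\le48^{1/p}$ with probability at least $23/24$. Now apply Lemma \ref{l3.2} to the $\ell^2$-valued functions $v_i(y):=\{(Ts_i)_R\chi_R(y)\}_R$.
\end{proof}

\section{Isomorphic rigidity of $H_\fai(\rn)$\label{s4}}

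\hskip\parindent In this section $\fai$ and $\psi$ are growth functions on $\rn$ and $\rM$, respectively. Their \emph{profiles} are
$$\fai_{x,t}(s):=\frac{\fai(x,st)}{\fai(x,t)}\quad\text{and}\quad\psi_{y,\lz}(s):=\frac{\psi(y,s\lz)}{\psi(y,\lz)}.$$
On the space $\Omega:=\rM\times2^\zz$ of places and heights, we use the measure
$$\nu(W):=\sum_{\lz\in2^\zz}\int_\rM\chi_W(y,\lz)\psi(y,\lz)\,dy.$$
The main result says that, on every dyadic cube, the profiles of $\fai$ can be matched with profiles of $\psi$, without using any part of $\Omega$ too heavily.

\begin{theorem}\label{t4.1}
Assume that $H_\fai(\rn)$ is isomorphic to a complemented subspace of $H_\psi(\rM)$. Then there is a constant $C$ with the following property. For every dyadic cube $Q_0\subset\rn$, with $t_0:=\|\chi_{Q_0}\|_\fai^{-1}$, there is a Borel probability measure $\pi$ on $Q_0\times\Omega$ such that:

{\rm(i)} $\pi(X\times\Omega)\le C\fai(X,t_0)$ and $\pi(Q_0\times W)\le C\nu(W)$ for all Borel sets $X\subset Q_0$ and $W\subset\Omega$;

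{\rm(ii)} for $\pi$-almost every $(x,y,\lz)$ and all $s\ge1$, $\fai_{x,t_0}(s)\le C\psi_{y,\lz}(s)$;

{\rm(iii)} for all $s\ge1$, $\int\psi_{y,\lz}(s)/\fai_{x,t_0}(s)\,d\pi(x,y,\lz)\le C$;

{\rm(iv)} for $\pi$-almost every $(x,y,\lz)$ and each $r\ge1$, at least one of the following holds:
\begin{align}
\psi_{y,\lz}(s)&\le Cr\,\fai_{x,t_0}(s)&&\text{for all}\ s\ge1,\label{4.1}\\
r\,\fai(x,t)&\le C\fai(x,rt)&&\text{for all}\ t\ge t_0.\label{4.2}
\end{align}
\end{theorem}

\begin{remark}\label{r4.1}
Alternative \eqref{4.2} says that $\fai(x,\cdot)$ is almost linear. If $\fai$ is of uniformly upper type less than $1$, then it fails for one fixed $r$. In this case, $\pi$-almost everywhere,
\begin{equation}\label{4.3}
\fai_{x,t_0}(s)\sim\psi_{y,\lz}(s)\quad\text{for all}\ s\ge1,
\end{equation}
with constants independent of $Q_0$ and $(x,y,\lz)$. The same holds, for all large cubes $Q_0$, if $\fai=\Phi$ is any Orlicz function that is not equivalent to $t$ on $(0,\fz)$. Indeed, $\Phi(t)/t$ is nonincreasing, so there are $t_1>0$ and $r\ge1$ with $r\Phi(t_1)>C\Phi(rt_1)$, and $t_0\le t_1$ when $Q_0$ is large.
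\end{remark}

\begin{corollary}\label{c4.1}
Under the assumption of Theorem \ref{t4.1}, let $Z\subset\rM$ be any null set. Then, for almost every $x\in\rn$, there are $y\in\rM\setminus Z$ and $C_x>0$ such that
$$C_x^{-1}\psi(y,t)\le\fai(x,t)\le C_x\psi(y,t)\quad\text{for all}\ t\ge1.$$
\end{corollary}

The proof of Theorem \ref{t4.1} rests on three lemmas, for which we fix some notation. By Proposition \ref{p3.1}, there are bounded operators $A:f_\fai\to f_\psi$ and $B:f_\psi\to f_\fai$ with $BA=I$. Put
$$A_{RQ}:=(Ae_Q)_R,\qquad B_{QR}:=(Be_R)_Q,\qquad b_{QR}:=|B_{QR}A_{RQ}|.$$
Then $\sum_Rb_{QR}\ge1$ for every $Q$. Fix $Q_0$, and let $\mu$ be the probability measure $\fai(x,t_0)\,dx$ on $Q_0$. Let $\cd_k$ be the $k$-th generation of dyadic subcubes of $Q_0$. The \emph{mass} of a subfamily of $\cd_k$ is the $\mu$-measure of its union. Finally, put
$$g_Q:=t_0\,\cg(Ae_Q)\quad\text{and}\quad\Phi_Q(s):=\fai(Q,st_0).$$
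All constants below are independent of $Q_0$ and $k$.

Proposition \ref{p3.2}, applied to $A$ and finitely many vectors $c_Qt_0e_Q$ with $c_Q\ge0$, gives
\begin{equation}\label{4.4}
\Big\|\Big(\sum_Qc_Q^2g_Q^2\Big)^{1/2}\Big\|_\psi\ls t_0\Big\|\Big(\sum_Qc_Q^2\chi_Q\Big)^{1/2}\Big\|_\fai.
\end{equation}
Moreover, for all numbers $\theta_{QR}\ge0$,
\begin{equation}\label{4.5}
t_0\Big\|\sum_{Q\in\cd_k}\Big(\sum_Rb_{QR}\theta_{QR}\Big)\chi_Q\Big\|_\fai\ls\Big\|\Big(\sum_{Q\in\cd_k}\sum_R\theta_{QR}^2t_0^2|A_{RQ}|^2\chi_R\Big)^{1/2}\Big\|_\psi.
\end{equation}
To see this, we may assume that only finitely many $\theta_{QR}$ are nonzero. Let $z_Q$ be the sequence whose $R$-th entry has modulus $\theta_{QR}t_0|A_{RQ}|$ and has a nonnegative product with $B_{QR}$. Then $\cg(Bz_Q)\ge t_0(\sum_Rb_{QR}\theta_{QR})\chi_Q$, and \eqref{4.5} follows from Proposition \ref{p3.2} for $B$ and $\{z_Q\}_{Q\in\cd_k}$.

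The first lemma splits the essential part of $Ae_Q$ into atoms.

\begin{lemma}\label{l4.1}
There is a constant $\eta\in(0,1)$ such that, for each $k$, there are a family $\cq_k\subset\cd_k$ of mass at least $9/10$ and disjoint finite index sets $\ca(Q)$, $Q\in\cq_k$, with the following properties. Each $a\in\ca(Q)$ carries a number $b_a>0$, a height $\lz_a\in2^\zz$, a dyadic cube $P_a\subset\rM$ and a set $E_a\subset P_a$ with $|E_a|\ge|P_a|/4$. With $\Psi_a(s):=\psi(P_a,s\lz_a)$,

{\rm(a)} $\sum_{a\in\ca(Q)}b_a=1$ for each $Q\in\cq_k$;

{\rm(b)} $\eta\lz_a\le g_Q$ on $E_a$ for $a\in\ca(Q)$, and each point of $\Omega$ lies in at most $\eta^{-3/2}$ of the sets $E_a\times\{\lz_a\}$;

{\rm(c)} if $c_Q\ge0$ and $\sum_Q\Phi_Q(c_Q)\le1$, then $\sum_Q\sum_{a\in\ca(Q)}\Psi_a(c_Q)\le C$;

{\rm(d)} if $\theta_a\ge0$ and $\sum_a\Psi_a(\theta_a)\le1$, then $\sum_Q\Phi_Q(\sum_{a\in\ca(Q)}b_a\theta_a)\le C$.
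\end{lemma}

\begin{proof}
Let $h:=(\sum_{Q\in\cd_k}g_Q^{3/2})^{2/3}$. We discard the null set where $h$ is infinite. By \eqref{2.1},
$$\mathbb E\rho_\fai\Big(t_0\sum_{Q\in\cd_k}\xi_Q\chi_Q\Big)\le1+\mathbb E\xi_1.$$
By Chebyshev's inequality and \eqref{4.4}, $\|\max_Q\xi_Qg_Q\|_\psi\ls1$ with probability at least $23/24$. Lemma \ref{l3.2} therefore gives $\|h\|_\psi\ls1$.

Call a pair $(Q,R)$ \emph{minor} if $|R\cap\{g_Q<\eta h\}|>|R|/4$, and let $d_Q$ be the sum of $b_{QR}$ over all $R$ for which $(Q,R)$ is minor. By \eqref{4.5} and Lemma \ref{l2.1}(iii),
$$t_0\Big\|\sum_Qd_Q\chi_Q\Big\|_\fai\ls\Big\|\Big(\sum_Qg_Q^2\chi_{\{g_Q<\eta h\}}\Big)^{1/2}\Big\|_\psi\le\eta^{1/4}\|h\|_\psi\ls\eta^{1/4}.$$
By \eqref{2.2}, we can fix $\eta$ so small that $\cq_k:=\{Q\in\cd_k:\ d_Q<1/2\}$ has mass at least $9/10$. For $Q\in\cq_k$, choose a finite set $\ccr(Q)$ of cubes $R$ such that $(Q,R)$ is not minor, $b_{QR}>0$ and $\sum_{R\in\ccr(Q)}b_{QR}\ge1/2$.

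On each $R\in\ccr(Q)$, we have $h\ge g_Q\ge t_0|A_{RQ}|>0$. Hence there is a largest $\lz(R)\in2^\zz$ with $|R\cap\{h\ge\lz(R)\}|\ge|R|/2$, and then
\begin{equation}\label{4.6}
|R\cap\{h<2\lz(R)\}|\ge|R|/2.
\end{equation}
Let $\ca(Q)$ consist of the triples $a=(Q,\lz_a,P_a)$ in which $P_a$ is a maximal cube of $\{R\in\ccr(Q):\ \lz(R)=\lz_a\}$. The families
$$\ccr_a:=\{R\in\ccr(Q):\ \lz(R)=\lz_a,\ R\subset P_a\}$$
partition $\ccr(Q)$. Define
$$b_a:=\frac{\sum_{R\in\ccr_a}b_{QR}}{\sum_{R\in\ccr(Q)}b_{QR}}\quad\text{and}\quad E_a:=P_a\cap\{h\ge\lz_a\}\cap\{g_Q\ge\eta h\}.$$
Then (a) holds, $|E_a|\ge|P_a|/4$, and $\eta\lz_a\le g_Q$ on $E_a$. At a point where $h>0$, at most $\eta^{-3/2}$ cubes $Q$ satisfy $g_Q\ge\eta h$. For fixed $Q$ and $\lz_a$, the cubes $P_a$ are disjoint. These two facts prove (b). Together with \eqref{2.3}, they also give
$$\sum_Q\sum_{a\in\ca(Q)}\psi(y,c_Q\lz_a)\chi_{E_a}(y)\ls\psi\Big(y,\max_Qc_Qg_Q(y)\Big).$$
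Integrating and using Lemma \ref{l2.1}(i), \eqref{4.4} and \eqref{2.2}, we obtain (c).

For (d), apply \eqref{4.5} with $\theta_{QR}:=\theta_a$ when $a\in\ca(Q)$ and $R\in\ccr_a$, and $\theta_{QR}:=0$ otherwise. By \eqref{4.6} and Lemma \ref{l2.1}(iii), each $R$ on the right side may be replaced by $R\cap\{h<2\lz(R)\}$. Since $g_Q\le h$,
$$\sum_{R\in\ccr_a}t_0^2|A_{RQ}|^2\chi_{R\cap\{h<2\lz_a\}}\le4\lz_a^2\chi_{P_a}.$$
As $b_a\le2\sum_{R\in\ccr_a}b_{QR}$, it follows that
$$t_0\Big\|\sum_Q\Big(\sum_{a\in\ca(Q)}b_a\theta_a\Big)\chi_Q\Big\|_\fai\ls\Big\|\sum_a\theta_a\lz_a\chi_{P_a}\Big\|_\psi\le1,$$
where the last step uses the subadditivity of $\psi$. This proves (d).
\end{proof}

The second lemma turns (c) and (d) into inequalities for individual cubes, in the manner of the embedding criteria for modular spaces in \cite{m83}. Let
$$s_k:=\Big[2\max_{Q\in\cd_k}\mu(Q)\Big]^{-1}.$$
Then $s_k\to\fz$, and we consider only those $k$ with $s_k\ge1$.

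\begin{lemma}\label{l4.2}
There are a constant $\Lambda\ge1$ and families $\cq_k'\subset\cq_k$ of mass at least $7/10$ such that, for all $Q\in\cq_k'$ and $s\in[1,s_k]$,
\begin{equation}\label{4.7}
\sum_{a\in\ca(Q)}\Psi_a(s)\le\Lambda\Phi_Q(s)
\end{equation}
and
\begin{equation}\label{4.8}
\Phi_Q(s)\le\Lambda\Psi_a(s/b_a)\quad\text{for all}\ a\in\ca(Q).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that one of these inequalities fails on a family of mass greater than $1/10$. For each cube $Q$ of this family, choose a value $s=c_Q\in[1,s_k]$ for which it fails. Since $\mu(Q)\le\Phi_Q(c_Q)\le1/2$, there is a subfamily $\mathcal B$ with
$$\frac1{10}<\sum_{Q\in\mathcal B}\Phi_Q(c_Q)\le1.$$
If the inequality is \eqref{4.7}, then Lemma \ref{l4.1}(c) gives $\Lambda/10\le C$. If it is \eqref{4.8}, choose for each $Q\in\mathcal B$ one index $a$ for which it fails, and put $\theta_a:=\Lambda c_Q/b_a$. Let all other $\theta_a$ be zero. By \eqref{2.1}, $\sum_a\Psi_a(\theta_a)\le\sum_{Q\in\mathcal B}\Phi_Q(c_Q)\le1$. Hence Lemma \ref{l4.1}(d) gives
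$$\Lambda^p/10\le\sum_{Q\in\mathcal B}\Phi_Q(\Lambda c_Q)\le C.$$
Both conclusions are false when $\Lambda$ is large.
\end{proof}

The third lemma is the only place where different generations interact. Let
$$U_k:=\Big\{(y,\lz)\in\Omega:\ \eta\lz\le\max_{Q\in\cd_k}g_Q(y)\Big\}.$$

\begin{lemma}\label{l4.3}
Let $W_1\supset W_2\supset\cdots$ be measurable subsets of $\Omega$ whose intersection is $\nu$-null. Then $\sup_k\nu(U_k\cap W_j)\to0$ as $j\to\fz$.
\end{lemma}

\begin{proof}
Take at most $M$ generations, and apply \eqref{4.4} with $c_Q=1$ for all of their cubes. The right side is at most $M^{1/2}$. By \eqref{2.3} and \eqref{2.2}, the union of the corresponding sets $U_k$ has $\nu$-measure at most $CM^{1/2}$. In particular, each $\nu(U_k)$ is finite.

If the lemma were false, we could therefore choose $\epsilon>0$, indices $j_1<j_2<\cdots$ and generations $k_i$ such that
$$\nu\big(U_{k_i}\cap(W_{j_i}\setminus W_{j_{i+1}})\big)>\epsilon\quad\text{for all}\ i.$$
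These sets are disjoint. Hence $M\epsilon\le CM^{1/2}$ for all $M$, which is impossible.
\end{proof}

We now combine Lemmas \ref{l4.1}, \ref{l4.2} and \ref{l4.3}.

\begin{proof}[Proof of Theorem \ref{t4.1}]
The proof has three steps.

\textbf{Step I}. \emph{Selection of atoms.} Let $Q\in\cq_k'$ and $s\in[1,s_k]$. By \eqref{4.8} and \eqref{2.1},
\begin{equation}\label{4.9}
b_a\Phi_Q(s)\le\Lambda\Psi_a(s)\quad\text{for all}\ a\in\ca(Q).
\end{equation}
Choose $\epsilon_Q>0$ such that both $\sum_{b_a\ge\epsilon_Q}b_a\ge1/2$ and $\sum_{b_a\le\epsilon_Q}b_a\ge1/2$, where $a$ runs over $\ca(Q)$. Let
$$\ca'(Q):=\{a\in\ca(Q):\ b_a\ge\epsilon_Q,\ \Psi_a(1)\le4\Lambda b_a\mu(Q)\}.$$
By \eqref{4.7} with $s=1$, we have $\sum_{a\in\ca'(Q)}b_a\ge1/4$. Put $\overline\Phi_Q:=\Phi_Q/\Phi_Q(1)$ and $\overline\Psi_a:=\Psi_a/\Psi_a(1)$, and recall that $\Phi_Q(1)=\mu(Q)$. From \eqref{4.7} and \eqref{4.9}, we get
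\begin{equation}\label{4.10}
\overline\Phi_Q(s)\le4\Lambda^2\overline\Psi_a(s)\ \text{ for}\ a\in\ca'(Q),\qquad\sum_{a\in\ca'(Q)}b_a\overline\Psi_a(s)\le\Lambda^2\overline\Phi_Q(s).
\end{equation}

Let $r\ge1$. If $r\ge1/\epsilon_Q$, then \eqref{4.10} gives
\begin{equation}\label{4.11}
\overline\Psi_a(s)\le\Lambda^2r\,\overline\Phi_Q(s)\quad\text{for}\ a\in\ca'(Q)\ \text{and}\ s\in[1,s_k].
\end{equation}
If $r<1/\epsilon_Q$, consider the indices $a\in\ca(Q)$ with $b_a\le\epsilon_Q$. For them $rb_a<1$, so \eqref{4.8} and \eqref{2.1} give $rb_a\Phi_Q(s)\le\Lambda\Psi_a(rs)$. Summing over these indices and using \eqref{4.7}, we obtain
\begin{equation}\label{4.12}
r\,\overline\Phi_Q(s)\le2\Lambda^2\overline\Phi_Q(rs)\quad\text{for}\ s\in[1,s_k/r].
\end{equation}

\textbf{Step II}. \emph{Approximating measures.} Let $\nu_a$ be the restriction of $\nu$ to $E_a\times\{\lz_a\}$, normalized to have total measure $1$. Define
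$$\pi_k:=\sum_{Q\in\cq_k'}\ \sum_{a\in\ca'(Q)}b_a\,(\mu|_Q)\otimes\nu_a.$$
Its total measure is at least $7/40$, and its first marginal is at most $\mu$. By \eqref{4.9} and Lemma \ref{l2.1}(i),
$$b_a\mu(Q)\le\Lambda\psi(P_a,\lz_a)\ls\nu(E_a\times\{\lz_a\}).$$
By Lemma \ref{l4.1}(b), the second marginal of $\pi_k$ is therefore at most $C\nu|_{U_k}$.

We now use the theorems of Lebesgue, Egorov and Lusin. They give a compact set $K\subset Q_0$ with $\mu(Q_0\setminus K)\le1/40$ on which each function $\fai(\cdot,2^it_0)$, $i\ge0$, is continuous and is the uniform limit of its dyadic averages. They also give increasing compact sets $K_j'\subset\Omega$, covering $\Omega$ up to a null set, with the same property for the functions $(y,\lz)\mapsto\psi(y,2^i\lz)$, the averages being taken in $y$. By Lemma \ref{l4.3}, one of these sets, say $K'$, satisfies $\pi_k(Q_0\times(\Omega\setminus K'))\le1/40$ for all $k$. Thus $\pi_k(K\times K')\ge1/8$.

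Restrict $\pi_k$ to $K\times K'$ and normalize it to a probability measure $\widetilde\pi_k$. Along a subsequence, $\widetilde\pi_k$ converges weakly to a probability measure $\pi$ on $K\times K'$. The bounds on the marginals pass to the limit, which proves (i).

\textbf{Step III}. \emph{Passage to profiles.} Consider the points $(x,y,\lz)\in K\times K'$ that lie in one of the pieces $Q\times E_a\times\{\lz_a\}$ carrying $\pi_k$. By \eqref{4.7}, $\psi(P_a,\lz_a)\le\Lambda\mu(Q)$, and this tends to $0$ uniformly as $k\to\fz$. Here $\lz_a$ lies in a fixed finite set and $P_a$ meets a fixed bounded set. Hence $\ell(P_a)\to0$ uniformly. By the choice of $K$ and $K'$, for each fixed $s\in\{1,2,4,\ldots\}$,
$$\overline\Phi_Q(s)-\fai_{x,t_0}(s)\to0\quad\text{and}\quad\overline\Psi_a(s)-\psi_{y,\lz}(s)\to0$$
uniformly over these points. Both profiles are continuous on $K\times K'$ and at least $1$.

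If a continuous function is at most $o(1)$ $\widetilde\pi_k$-almost everywhere, then it is at most $0$ $\pi$-almost everywhere. Thus the first inequality in \eqref{4.10} gives (ii) for these $s$. Dividing the second one by $\overline\Phi_Q(s)$, multiplying by $\mu(Q)$ and summing over $Q$, we get (iii) for these $s$. For $r,s,s'\in\{1,2,4,\ldots\}$, \eqref{4.11} and \eqref{4.12} show in the same way that, $\pi$-almost everywhere,
$$\min\big\{\psi_{y,\lz}(s)-\Lambda^2r\fai_{x,t_0}(s),\ \ r\fai_{x,t_0}(s')-2\Lambda^2\fai_{x,t_0}(rs')\big\}\le0.$$
For given $r$, either the first term is nonpositive for all $s$, or the second is nonpositive for all $s'$. This is (iv) for powers of $2$. By \eqref{2.1}, parts (ii)--(iv) extend to all real $r,s\ge1$ with a larger constant, and Theorem \ref{t4.1} is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c4.1}]
Let $(x,y,\lz)$ satisfy (ii) and (iv). If \eqref{4.1} holds for some $r$, then the two profiles are equivalent on $[1,\fz)$. Otherwise \eqref{4.2} holds for all $r$, so that $\psi_{y,\lz}(r)\le r\le C\fai_{x,t_0}(r)$, and they are again equivalent. By \eqref{2.1}, $\fai(x,\cdot)$ and $\psi(y,\cdot)$ are then equivalent on $[1,\fz)$.

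By (i), $y\notin Z$ for $\pi$-almost every point. Take a compact set of $\pi$-measure at least $1/2$ on which (ii) and (iv) hold and $y\notin Z$. Its projection $X\subset Q_0$ satisfies $\fai(X,t_0)\gs1$ by (i). Hence $|X|\gs|Q_0|$ by Lemma \ref{l2.1}(i). By the Lebesgue density theorem, the union of these sets $X$ over all dyadic cubes $Q_0$ has full measure.
\end{proof}

\section{The necessity of the Muckenhoupt condition\label{s5}}

\hskip\parindent In this section $\fai$ is only assumed to be admissible and \emph{uniformly doubling}. This means that, for some $D$,
\begin{equation}\label{5.1}
\fai(sQ,t)\le Cs^D\fai(Q,t)<\fz
\end{equation}
for all cubes $Q$, $s\ge1$ and $t>0$. We take $N$ in Definition \ref{d2.2} so large that $(n+N+1)p>D$. Let $L^\fz_{c,N}$ be the space of bounded, compactly supported functions whose moments up to order $N$ vanish. If such an $f$ is supported in a cube $Q$ with center $c_Q$ and $|f|\le t$, then Taylor's formula gives the usual estimate
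$$f_N^*(x)\ls t\,(1+|x-c_Q|/\ell(Q))^{-(n+N+1)}.$$
By \eqref{2.1} and \eqref{5.1}, it follows that
\begin{equation}\label{5.2}
\rho_\fai(f^*_N)\ls\fai(Q,t).
\end{equation}

\begin{theorem}\label{t5.1}
Let $\fai$ be as above, and let $\psi$ be admissible on $\rM$. Let $T$ be a linear map from $L^\fz_{c,N}$ to measurable functions on $\rM$ with values in a separable Hilbert space.

{\rm(i)} If $\rho_\psi(|Tf|)\sim\rho_\fai(f_N^*)$ for all $f\in L^\fz_{c,N}$, then $\fai\in\mathbb A_\fz(\rn)$.

{\rm(ii)} If $\fai(x,t)=w(x)\Phi(t)$ and $\||Tf|\|_\psi\sim\|f_N^*\|_\fai$ for all $f\in L^\fz_{c,N}$, then $w\in A_\fz(\rn)$.
\end{theorem}

Area functions, $g$-functions, wavelet square functions and finite systems of singular integrals all have the form $|Tf|$. The theorem depends on the following construction.

\begin{lemma}\label{l5.1}
Let $M\in\nn$ and $\delta:=2^{-(2n+1)(M+1)}$. Let $E$ be a subset of a cube $Q$ with $0<|E|\le\delta|Q|$. Then there are $f_1,\ldots,f_M\in L^\fz_{c,N}$ such that $\sum_j|f_j|\le\chi_Q$ and $(f_j)_N^*\ge c(n,N)>0$ almost everywhere on $E$ for each $j$.
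\end{lemma}

\begin{proof}
For $0\le j\le M$, let $O_j$ be the union of the cubes $P$, dyadic relative to $Q$, with $|E\cap P|>2^{(2n+1)j}\delta|P|$. These sets decrease, and each contains almost all of $E$. A maximal cube $P$ of the family defining $O_{j-1}$ is not $Q$. Hence $|E\cap P|\le2^n2^{(2n+1)(j-1)}\delta|P|$, and so $|P\cap O_j|\le2^{-n-1}|P|$. The set $F_P:=(\frac12P)\setminus O_j$ therefore has measure at least $2^{-n-1}|P|$.

Let $q_P(x):=[(x-c_P)_1/\ell(P)]^{N+1}$. By the Remez inequality, $\int_{F_P}|q_P-q|\gs|P|$ for all polynomials $q$ of degree at most $N$. The Hahn-Banach theorem gives $h_P\in L^\fz_{c,N}$ with $|h_P|\le\chi_{F_P}$ and $\int h_Pq_P\gs|P|$. Let $f_j:=\sum_Ph_P$, where $P$ runs over the maximal cubes above. Then $|f_j|\le\chi_{O_{j-1}\setminus O_j}$.

Finally, test $f_j$ against the product of $q_P$ and a smooth cutoff that is supported in $P$ and equals $1$ on $\frac12P$. This shows that $(f_j)_N^*\gs1$ on $P$.
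\end{proof}

\begin{proof}[Proof of Theorem \ref{t5.1}]
Let $M$, $Q$ and $E$ be as in Lemma \ref{l5.1}, and suppose that $\fai(E,t)>\fai(Q,t)/2$ for some $t$. We show that $M\le C$. For a fixed large $M$, it follows that $|E|\le\delta|Q|$ always implies $\fai(E,t)\le\fai(Q,t)/2$. This is one of the standard forms of the $A_\fz$ condition (see \cite{g14}), with constants independent of $t$.

We may assume that $\fai(Q,t)=1$. In case (i), we divide both $\fai$ and $\psi$ by $\fai(Q,t)$. In case (ii), $t$ can be chosen freely. By \eqref{5.2}, Lemma \ref{l5.1}, \eqref{2.2} and the hypothesis, the functions $v_j:=T(tf_j)$ satisfy
$$\Big\|\Big|\sum_j\varepsilon_jv_j\Big|\Big\|_\psi\ls1\ \text{ for all signs},\qquad\rho_\psi(|v_j|)\gs1.$$
By Lemma \ref{l3.2}, $G:=(\sum_j|v_j|^2)^{1/2}$ satisfies $\rho_\psi(G)\ls1$. By \eqref{2.1} and H\"older's inequality,
$$M\ls\sum_j\rho_\psi(|v_j|)\le\int_{\{G>0\}}\sum_j\Big(\frac{|v_j|}G\Big)^p\psi(y,G)\,dy\ls M^{1-p/2}.$$
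Hence $M\le C$.
\end{proof}

\section{The classification of weighted Orlicz-Hardy spaces and logarithmic Hardy spaces\label{s6}}

\hskip\parindent We now apply the preceding results to the two families of Section \ref{s1}. Let $H_{\alpha,\beta,\gamma}(\rn)$ denote the Hardy space associated with \eqref{1.2}.

\begin{theorem}\label{t6.1}
Let $\Phi$ and $\Psi$ be Orlicz functions as in Definition \ref{d2.1}, let $w$ be a doubling weight on $\rn$, and let $v\in A_\fz(\rM)$. Then $H^\Phi_w(\rn)\cong H^\Psi_v(\rM)$ if and only if $w\in A_\fz(\rn)$ and $\Phi\sim\Psi$ on $(0,\fz)$.
\end{theorem}

\begin{theorem}\label{t6.2}
Let $\alpha,\alpha'\in(0,1]$ and $\beta,\beta',\gamma,\gamma'\in[0,\fz)$.

{\rm(i)} $H_{\alpha,\beta,\gamma}(\rn)\cong H_{\alpha',\beta',\gamma'}(\rM)$ if and only if
$$\alpha=\alpha',\qquad\gamma=\gamma',\qquad\min\{\beta,\gamma\}=\min\{\beta',\gamma'\}.$$

{\rm(ii)} If $\beta,\gamma>0$, then no space $H^\Psi_v(\rM)$, with $\Psi$ an Orlicz function and $v\in A_\fz(\rM)$, is isomorphic to a complemented subspace of $H_{\alpha,\beta,\gamma}(\rn)$.
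\end{theorem}

The isomorphisms come from the next two lemmas, which rearrange dyadic trees as in the classical case (see \cite{m80,mu05}). For a growth function $\vartheta$ on $\rr$ and $J=[0,1)$ or $J=[0,\fz)$, let $f_\vartheta(J)$ be the subspace of $f_\vartheta$ spanned by the dyadic subintervals of $J$.

\begin{lemma}\label{l6.1}
Let $\{I_i\}_i$ be a countable family of bounded subintervals of $J$ of positive length. Let $X$ be the sequence space with the quasi-norm $\|(\sum_i|s_i|^2\chi_{I_i})^{1/2}\|_\vartheta$.

{\rm(i)} Suppose that, for each dyadic interval $I$, at most $M$ indices $i$ satisfy $I\subset I_i$ and $|I_i|\le4|I|$. Then $X\preceq f_\vartheta(J)$.

{\rm(ii)} Suppose that, for some $\delta>0$, each dyadic $I\subset J$ contains an interval $I_{i(I)}$ of length at least $\delta|I|$. Then $f_\vartheta(J)\preceq X$.
\end{lemma}

\begin{proof}
For (i), assign to $i$ a dyadic subinterval of $I_i$ of length at least $|I_i|/4$. This map is at most $M$-to-one. It becomes injective when we pass to distinct descendants $r$ generations below, where $2^r\ge M$. Now use Lemma \ref{l2.1}(iii).

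For (ii), the map $I\mapsto i(I)$ is at most $2^r$-to-one if $2^r\ge1+\log_2(1/\delta)$. Join $I$ to the indices $i(I')$ of its $2^r$ descendants $I'$ that are $r$ generations below. Each $I$ has exactly $2^r$ neighbours, and each index has at most $2^r$. By Hall's marriage theorem, we can choose a neighbour of each $I$ injectively. Lemma \ref{l2.1}(iii) applies again.
\end{proof}

For $\gamma>0$, we use the notation
\begin{equation}\label{6.1}
\sigma_\beta(x):=[\ln(e+|x|)]^{\beta/\gamma},\qquad\fai_{\alpha,\beta,\gamma}(x,t)\sim\frac{t^\alpha}{[\sigma_\beta(x)+\ln^+t]^\gamma},
\end{equation}
and we let $\Phi_{\alpha,\gamma}$ be an Orlicz function equivalent to $t^\alpha/(1+\ln^+t)^\gamma$.

\begin{lemma}\label{l6.2}
{\rm(i)} If $w\in A_\fz(\rn)$, then $H^\Phi_w(\rn)\cong f_\Phi([0,\fz))$.

{\rm(ii)} $H_{\alpha,\beta,\gamma}(\rn)\cong f_\vartheta([0,\fz))$, where $\vartheta$ is the function \eqref{1.2} on $\rr$.

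{\rm(iii)} If $\beta\ge\gamma>0$, then $H_{\alpha,\beta,\gamma}(\rn)\cong f_{\Phi_{\alpha,\gamma}}([0,1))$.
\end{lemma}

\begin{proof}
By Proposition \ref{p3.1}, we may work with sequence spaces.

(i) Fix one of the $2^n$ orthants, and let $C_j$ be its dyadic cube of side length $2^j$ with a vertex at the origin. There is $c>0$ such that $c\le w(Q')/w(Q)\le1-c$ whenever $Q'$ is a child of $Q$. Order the children of each cube, putting $C_{j-1}$ first in $C_j$. This assigns to each dyadic cube $Q$ of the orthant a half-open interval $I_Q\subset[0,\fz)$ of length $w(Q)$, in such a way that $I_{C_j}=[0,w(C_j))$ and the intervals of the children of $Q$ partition $I_Q$.

For a finitely supported sequence $s$ living in this orthant, the distribution of $\cg(s)$ with respect to $w$ equals that of $(\sum_Q|s_Q|^2\chi_{I_Q})^{1/2}$ with respect to Lebesgue measure. Adding over the orthants, we see that $f_{w\Phi}$ is the space $X$ of Lemma \ref{l6.1} for the family $\{I_Q\}_Q$ and $\vartheta=\Phi$.

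In each orthant, the intervals containing a given point form a chain whose successive lengths have ratios in $[c,1-c]$. The upper bound gives the hypothesis of Lemma \ref{l6.1}(i). For that of Lemma \ref{l6.1}(ii), take the largest interval of the chain through the center of $I$ that has length at most $|I|/4$. Lemma \ref{l3.1} now gives (i).

(ii) Use the same intervals with $w=1$. The cube $C_0$ corresponds to $[0,1)$ and, for $j\ge1$, the set $C_j\setminus C_{j-1}$ corresponds to $[2^{(j-1)n},2^{jn})$. On the $j$-th set of either kind, $\ln(e+|x|)\sim1+j$. The argument for (i) therefore applies.

(iii) Write $\Phi:=\Phi_{\alpha,\gamma}$, $J_0:=[0,1)$ and $J_j:=[2^{j-1},2^j)$ for $j\ge1$. Since $\vartheta\sim\Phi$ on $J_0$, we have $f_\Phi([0,1))\preceq f_\vartheta([0,\fz))$.

For the converse, put $u_j:=\exp(4\alpha^{-1}(1+j)^{\beta/\gamma})$. By \eqref{6.1},
$$\vartheta(x,t)\sim u_j^{-\alpha}\Phi(u_jt)\quad\text{for}\ x\in J_j\ \text{and}\ t\ge u_j^{-1/2}.$$
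For smaller $t$, both sides are at most $Cu_j^{-\alpha/2}\le Ce^{-2j}$, and $\sum_j|J_j|e^{-2j}<\fz$. By \eqref{2.2}, the two sides define equivalent quasi-norms on $[0,\fz)$.

A dyadic interval of $[0,\fz)$ either lies in some $J_j$ or equals $[0,2^j)$ with $j\ge1$. By Lemma \ref{l2.1}(iii), the latter may be replaced by a second copy of $J_j$. Map the intervals $J_j$ affinely onto disjoint subintervals of $[0,1)$ of lengths $\kappa u_j^{-\alpha}|J_j|$, where $\kappa>0$ is a small constant, and multiply the coefficients belonging to $J_j$ by $u_j$. This identifies $f_\vartheta([0,\fz))$ with a space $X$, built from $\Phi$ on $[0,1)$, to which Lemma \ref{l6.1}(i) applies. Part (ii) and Lemma \ref{l3.1} complete the proof.
\end{proof}

In particular, $H^{\log}(\rn)$ is isomorphic, for every $n$, to the dyadic Orlicz-Hardy space on $[0,1)$ associated with $t/\ln(e+t)$.

\begin{proof}[Proof of Theorem \ref{t6.1}]
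The sufficiency is Lemma \ref{l6.2}(i). Conversely, assume that the two spaces are isomorphic. By Proposition \ref{p3.1}, $H^\Phi_w(\rn)\cong f_{v\Psi}$, and $\cg(s)$ is the norm of an $\ell^2$-valued function that depends linearly on $s$. Theorem \ref{t5.1}(ii) gives $w\in A_\fz(\rn)$. By Lemma \ref{l6.2}(i), we may now assume that $w=1$ and $v=1$.

If both $\Phi$ and $\Psi$ are equivalent to $t$, there is nothing to prove. Assume that $\Phi$ is not. Let $F(a):=\ln\Phi(e^a)$ and $G(a):=\ln\Psi(e^a)$, which are Lipschitz functions on $\rr$. For two functions of $a$ on a half-line, we write $\approx$ if the oscillation of their difference is bounded by a constant independent of the indices $i$ and $j$ below. It suffices to show that
\begin{equation}\label{6.2}
F(a)\approx G(a)\quad\text{on}\ [-j,\fz)\ \text{for all}\ j\in\nn.
\end{equation}
Since $t_0\to0$ as $|Q_0|\to\fz$, Remark \ref{r4.1} gives real numbers $T_j$ such that
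\begin{equation}\label{6.3}
F(a)\approx G(a+T_j)\quad\text{on}\ [-j,\fz).
\end{equation}
In particular, $\Psi$ is not equivalent to $t$ either. By symmetry, there are $T_j'$ such that
\begin{equation}\label{6.4}
G(a)\approx F(a+T_j')\quad\text{on}\ [-j,\fz).
\end{equation}
Taking $j=1$, we see that $F(a)\approx G(a)$ on $[0,\fz)$. There are three cases.

If $\{T_j\}_j$ or $\{T_j'\}_j$ has a bounded subsequence, then \eqref{6.2} follows from the Lipschitz property.

Suppose that $\inf_iT_i=-\fz$. Given $j$, choose $i$ with $L:=-T_i\ge j+|T_j|$. By \eqref{6.3} for $j$ and for $i$, on $[-j,\fz)$ we have
$$F(a)\approx G(a+T_j)\approx F(a+T_j+L)\approx G(a+T_j+L)\approx F(a+L)\approx G(a).$$
The same argument applies if $\inf_iT_i'=-\fz$.

In the remaining case, both sequences tend to $+\fz$. Given $j$, choose $i\ge j$ with $T_i,T_i'\ge j$. By \eqref{6.3} and \eqref{6.4} for $i$, on $[-j,\fz)$ we have
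$$F(a)\approx G(a+T_i)\approx F(a+T_i+T_i')\approx G(a+T_i+T_i')\approx F(a+T_i')\approx G(a).$$
This proves \eqref{6.2}, and hence Theorem \ref{t6.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t6.2}]
We begin with (i). The sufficiency follows from Lemma \ref{l6.2}(i) when $\gamma=0$, and from parts (ii) and (iii) of that lemma when $\gamma>0$.

Conversely, assume that the spaces are isomorphic. Corollary \ref{c4.1} gives $\alpha=\alpha'$ and $\gamma=\gamma'$. By the sufficiency and symmetry, it remains to exclude the case $0\le\beta<\beta'\le\gamma$. Apply Theorem \ref{t4.1} to $\fai:=\fai_{\alpha,\beta,\gamma}$, $\psi:=\fai_{\alpha,\beta',\gamma}$ and $Q_0:=[2^j,2^{j+1})^n$ with $j$ large. On $Q_0$, we have $\sigma_\beta(x)\sim\sigma:=j^{\beta/\gamma}$. Also $T:=\ln(1/t_0)\sim j$. Put $\tau:=\sigma_{\beta'}(y)+\ln^+\lz$. By \eqref{6.1},
$$\frac{\fai_{x,t_0}(s)}{s^\alpha}\sim\Big[\frac\sigma{\sigma+(\ln s-T)_+}\Big]^\gamma,\qquad\frac{\psi_{y,\lz}(s)}{s^\alpha}\sim\Big[\frac\tau{\sigma_{\beta'}(y)+\ln^+(s\lz)}\Big]^\gamma.$$
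Let $s\to\fz$ in Theorem \ref{t4.1}(iii). Fatou's lemma gives $\int\tau^\gamma\,d\pi\ls\sigma^\gamma$, so $\tau\ls\sigma$ on a set of $\pi$-measure at least $1/2$. Theorem \ref{t4.1}(ii) with $s=e^T$ gives $T+\ln\lz\le C\tau$ almost everywhere. Since $\sigma=o(j)$, there is $c>0$ such that almost all points of this set satisfy
$$\ln(e+|y|)\le Cj^{\beta/\beta'}\quad\text{and}\quad\lz\le e^{-cj}.$$
The $\nu$-measure of the set of all such $(y,\lz)$ is at most $C\exp(Cj^{\beta/\beta'}-c\alpha j)$, which tends to $0$. This contradicts Theorem \ref{t4.1}(i).

Next we prove (ii). Suppose that such a complemented copy exists. By Lemma \ref{l6.2}(i), we may assume that $v=1$. By Corollary \ref{c4.1}, $\Psi\sim\Phi_{\alpha,\gamma}$ on $[1,\fz)$, so $\Psi$ is not equivalent to $t$. Apply Theorem \ref{t4.1} and Remark \ref{r4.1} to $\Psi$, $\fai_{\alpha,\beta,\gamma}$ and a large cube $Q_0\subset\rM$. With $\kappa:=\lz/t_0$, we compare \eqref{4.3} at $s=t/t_0$ and at $s=1/t_0$. This gives, $\pi$-almost everywhere,
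$$1+\ln t\sim\frac{\sigma_\beta(y)+\ln^+(\kappa t)}{\sigma_\beta(y)+\ln^+\kappa}\quad\text{for all}\ t\ge1,$$
with constants independent of $Q_0$. Letting $t\to\fz$, we find that $\sigma_\beta(y)+\ln^+\kappa\ls1$. As $\beta>0$, the point $y$ lies in a fixed ball, and $\lz\ls t_0$. The set of all such $(y,\lz)$ has $\nu$-measure at most $Ct_0^\alpha$, which tends to $0$ as $|Q_0|\to\fz$. This again contradicts Theorem \ref{t4.1}(i), and Theorem \ref{t6.2} is proved.
\end{proof}

\end{document}
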